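# Oscillation and self-averaging for a plasmonic problem in a 3D domain with a rounded edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the equation $\mathrm{div}(\sigma\nabla U)=\mathrm{div}f$ in $\mathbb R^3$, where $\sigma$ is negative inside a particle with an edge and the contrast is critical along this edge. The edge is rounded at a scale $\delta$ and the material has a dissipation $\eta$. We ask when the solution approaches the limiting absorption solution of the sharp particle, in measure with respect to the contrast. If the opening angle is constant, the plasmonic eigenvalues oscillate in $\ln\delta$, and convergence holds if and only if $\eta|\ln\delta|\to\infty$. We prove that this behaviour is exceptional. If the derivative of the angle is nonzero almost everywhere, convergence holds as soon as $\ln\eta/\ln\delta\to0$, so that exponentially weaker losses suffice. No spectral assumption is made on the profile of the rounding.

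## 1 Introduction

At optical frequencies, a small metallic particle is described by an electrostatic problem whose coefficient changes sign across its surface. When the surface is singular, this problem is ill-posed in the energy space for a whole interval of contrasts, called the critical interval [2]. The obstruction comes from black-hole waves, which travel towards the singularity without ever reaching it.

Two remedies are in use. The first is to add a dissipation $\eta$ and let it vanish. This yields a radiation condition, which has been justified for planar corners [3, 19] and conical tips [4]. The second is to round the singularity at a scale $\delta$ [21]. Chesnel, Claeys and Nazarov [5, 6] discovered that in 2D the second procedure has no limit. The rounded tip reflects the black-hole wave with a phase proportional to $\ln\delta$, and, under an injectivity assumption on the near field problem, the spectrum is asymptotically periodic in $\ln\delta$.

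A real particle is both rounded and lossy. One therefore needs to know how much loss is required for the radiation condition to describe it. The question matters most for edges, the common singularities of 3D objects, where black-hole waves form an infinite dimensional family. The spectrum of the sharp problem has been studied for wedges [9, 18] and polyhedra [8]. Helsing and Perfekt [11] examined the limits $\eta\to0$ and $\delta\to0$ separately. We know of no earlier result on the joint limit at an edge.

The planar theory suggests that the reflected wave must be damped in one round trip, which requires $\eta\gg1/|\ln\delta|$. We prove that this is the exact condition when the opening angle is constant. Our main result is that the situation changes completely when the angle varies. Then any $\eta=\delta^{o(1)}$ suffices, for instance an arbitrarily high power of $1/|\ln\delta|$. The wave is still totally reflected, but it acquires fast oscillations along the edge and becomes invisible from a distance. Focusing of plasmons by a gradual change of a wedge was studied numerically in [15].

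Since the number of reflections is unbounded, we do not use matched expansions. We follow the unitary group of the problem over times much larger than $|\ln\delta|$. We borrow the completeness argument of Enss [10] and the positive commutator method of [16, 12]. The two main additional ingredients are a bound on the motion of waves along the edge (Proposition 6.2) and a lemma which sums errors over many time scales (Lemma A.1).

Section 2 sets the problem and Section 3 treats the sharp edge. Section 4 gives a formal picture. The main result, Theorem 5.3, is deduced in Section 5 from two theorems proved in Sections 6 and 7. Auxiliary proofs are gathered in the Appendix.

## 2 Description of the problem

Let $\Omega^0_-\subset\mathbb R^3$ be a bounded Lipschitz domain whose boundary is smooth outside an edge $E$, a finite union of disjoint smooth closed curves. We identify points of $E$ with their arc length $s$, and set $D_s=-i\partial_s$. Fourier series and mean values are taken on each component.

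For $y\in\mathbb R^2$, write $r=|y|$, $B_\rho=\{r<\rho\}$ and $Q=(0;\infty)^2$. We assume that there is a smooth diffeomorphism $\Phi$ from $\overline{B_5}\times E$ onto a neighbourhood of $E$, called the tube, such that:

- $\Phi(0,s)=s$, and $\Phi(y,s)\in\Omega^0_-$ if and only if $y\in Q$;
- $\partial_{y_1}\Phi(0,s)$ and $\partial_{y_2}\Phi(0,s)$ are unit vectors orthogonal to $E$.

The angle $\alpha(s)\in(0;\pi)$ between these vectors is the opening angle. Up to a change of length unit, this covers transversal intersections of two smooth bounded domains. We fix a smooth cut-off $0\le\psi(r)\le1$, equal to $1$ for $r\le1$ and to $0$ for $r\ge2$.

### 2.1 Geometry of the rounded edge

Let $\Xi\subset\mathbb R^2$ be a smooth domain equal to $Q$ outside $B_1$. The profile may vary along the edge: we set $\Xi(s)=\Psi_s(\Xi)$, where $\Psi_s$ is a smooth family of diffeomorphisms equal to the identity outside $B_1$. For $0<\delta\le1/2$, the domain $\Omega_-^\delta$ coincides with $\Omega_-^0$ outside the tube, and is given inside by $y\in\delta\,\Xi(s)$. We denote its indicator function by $\chi^\delta$ and put
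$$L=|\ln\delta|.$$

In the chart $\Phi^\delta(y,s)=\Phi(\delta\Psi_s(y/\delta),s)$, with $\Phi^0=\Phi$, the function $\chi^\delta$ does not depend on $s$. Define
$$a=|\det D\Phi^\delta|\,(D\Phi^\delta)^{-1}(D\Phi^\delta)^{-T},\qquad \iota^\delta u=a^{1/2}(D\Phi^\delta)^T\,u\circ\Phi^\delta .$$
The map $\iota^\delta$ identifies $L^2$ vector fields in the tube unitarily with $L^2(B_5\times E)^3$. Gradients become fields $a^{1/2}\nabla U$. We set $\varrho=r+\delta$, with $r=5$ outside the tube. All the $\partial_s^ja$ are bounded uniformly in $\delta$, and
$$\partial_s^ja(y,s)=\partial_s^j\hat a(y/\delta,s)+O(\varrho),\qquad j=0,1. \tag{1}$$
Here $\hat a$ is block diagonal with respect to $(y,s)$, and independent of its first argument outside $B_1$. For $\delta=0$, $\hat a(y/\delta,s)$ means this exterior value.

### 2.2 The problem under study

Let $\sigma^\delta$ equal $\sigma_-$ in $\Omega_-^\delta$ and $\sigma_+>0$ outside, and let $\kappa_\sigma=\sigma_-/\sigma_+$. Then $\sigma^\delta$ is a constant multiple of $\chi^\delta-z$, where
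$$z=(1-\kappa_\sigma)^{-1}=\lambda+i\eta .$$
Negative contrasts correspond to $z\in(0;1)$, and dissipation to $\eta>0$. Let $\Pi$ be the orthogonal projector of $L^2(\mathbb R^3)^3$ onto gradients, and let
$$T^\delta=\Pi\chi^\delta\Pi .$$
The finite energy solution of $\mathrm{div}((\chi^\delta-z)\nabla U)=\mathrm{div}f$ is $\nabla U=(T^\delta-z)^{-1}\Pi f$.

The self-adjoint operator $T^\delta$ is the variational form of the Neumann–Poincaré operator [13]. For $\delta>0$, its spectrum consists of eigenvalues accumulating only at $1/2$. Clearly $T^\delta\to T^0$ strongly. We study
$$F^\delta_{f,g}(z)=((T^\delta-z)^{-1}f,g),\qquad f,g\in L^2(\mathbb R^3)^3 .$$
The boundary value $F^0_{f,g}(\lambda+i0)$ exists almost everywhere. It is the response of the sharp particle selected by limiting absorption.

Write $\|F\|_{\rm w}=\sup_{t>0}t\,|\{|F|>t\}|$. The Kolmogorov–Loomis inequality [14] states that, for every finite complex measure $\nu$ and every $\eta\geq0$,
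$$\Big\|\int\frac{d\nu(x)}{x-\,\cdot\,-i\eta}\Big\|_{\rm w}\le C\|\nu\|.\qquad\text{Hence}\quad \|F^\delta_{f,g}(\cdot+i\eta)\|_{\rm w}\le C\|f\|\|g\|. \tag{2}$$
The case $\eta=0$ refers to boundary values.

### 2.3 Problematic

With $\alpha_*=\max\alpha$, we let $I$ be one of the intervals
$$I_-=\big(\tfrac{\alpha_*}{2\pi};\tfrac12\big),\qquad I_+=\big(\tfrac12;1-\tfrac{\alpha_*}{2\pi}\big).$$
They correspond to the contrasts $\kappa_\sigma\ne-1$ lying in $\big(-\frac{2\pi-\alpha_*}{\alpha_*};-\frac{\alpha_*}{2\pi-\alpha_*}\big)$, which are critical at every point of the edge.

**Definition 2.1.** A sequence of pairs of positive numbers $(\delta_n,\eta_n)\to(0,0)$ is *stable* if, for all $f,g$,
$$F^{\delta_n}_{f,g}(\cdot+i\eta_n)\to F^0_{f,g}(\cdot+i0)\quad\text{in measure on }I. \tag{3}$$

By (2), one may then let $f,g$ depend on $n$, provided they converge in $L^2$. This covers the polarizability tensor, for which $f=\Pi\chi^\delta e$ and $g=\chi^\delta e'$ with constant vectors $e,e'$.

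## 3 Limit problems

### 3.1 Frozen geometry

Fix $s\in E$. For $\delta\ge0$ and $k\in\mathbb R$, set $\nabla_k=(\nabla_y,ik)$. Let $\Pi_{\delta,k}$ be the orthogonal projector of $L^2(\mathbb R^2)^3$ onto the closure of $\{\hat a(y/\delta,s)^{1/2}\nabla_kU\mid U\in C_0^\infty\}$, and let $T_{\delta,k}=\Pi_{\delta,k}\chi^\delta\Pi_{\delta,k}$. Here $\chi^\delta=1_{\delta\Xi}$ and $\chi^0=1_Q$.

After a change of variables, this is the operator of a straight edge, acting on fields proportional to $e^{iks}$. By scaling, it is unitarily equivalent to $T_{\delta/c,ck}$ for $c>0$. We write
$$\Pi^\flat(s)=\Pi_{0,0},\qquad T^\flat(s)=T_{0,0},\qquad N(s)=\Pi^\flat(s)1_{\Xi(s)}\Pi^\flat(s).$$
The near field operator $N(s)$ is unitarily equivalent to $T_{1,0}$. Without the argument $s$, these symbols denote the direct integrals on $L^2(\mathbb R^2\times E)^3$.

The following regularity result is proved in the Appendix.

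**Lemma 3.1.** *For $\varphi\in C_0^\infty(I)$, the operators $\varrho\nabla\varphi(T^\delta)$ and $\varrho\nabla_k\varphi(T_{\delta,k})$ are bounded in $L^2$, uniformly in $\delta\geq0$ and $k$. Derivatives are taken on each side of the interface. Moreover, $\|1_{|x|>R}\,\varphi(T^\delta)\|\le CR^{-3/2}$.*

For $\delta=0$, we separate variables as in [9]. A linear map turns $Q$ into a sector of angle $\alpha(s)$. In logarithmic polar coordinates $(x,\theta)$ for this sector, the energy is
$$\int\big(|\partial_\theta U|^2+|\partial_xU|^2+k^2e^{2x}|U|^2\big)\,dx\,d\theta.$$
Diagonalize $-\partial_x^2+k^2e^{2x}$, whose spectrum is purely continuous, with spectral parameter $\xi^2$. The fibre of $T_{0,k}$ has the eigenvalues $0$ and $1$, coming from functions supported on one side, and the two simple eigenvalues
$$\ell_\pm(\xi,s)=\frac12\pm\frac{\sinh((\pi-\alpha(s))\xi)}{2\sinh(\pi\xi)} .$$
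These come from the odd and even piecewise solutions of $U''=\xi^2U$. In particular, **$T_{0,k}$ has no eigenvalue in $I$**.

We write $\ell=\ell_\pm$ when $I=I_\pm$. For $\xi\neq0$ we have $\partial_\xi\ell\ne0$, and $\partial_s\ell=0$ if and only if $\alpha'(s)=0$. For $\lambda\in I$, let $\mu(\lambda,s)$ be the positive root of $\ell(\mu,s)=\lambda$.

For $k=0$, the diagonalization is the Mellin transform. It provides an isometry
$$(\mathcal Eb)(y,s)=(2\pi)^{-1/2}\int b(\xi,s)\,r^{i\xi-1}e(\xi,s,y/r)\,d\xi,\qquad T^\flat\mathcal Eb=\mathcal E(\ell b).$$
The unit vector $e(\xi,s,\cdot)\in L^2(S^1)^3$ is smooth in $s$ and $\xi\ne0$. The spectral subspace of $T^\flat$ for $I$ is $\mathcal H_+\oplus\mathcal H_-$, where
$$\mathcal H_\pm=\mathcal EL^2(\Gamma_\pm),\qquad\Gamma_\pm=\{(\xi,s)\mid \ell\in I,\ \pm\partial_\xi\ell<0\}.$$

**Lemma 3.2.** *Fix $s\in E$, $\lambda\in I$ and $\varepsilon>0$. There is $C$ such that, for $\delta|k|\le1/C$ and $u=\hat a^{1/2}\nabla_kU\in\mathrm{Ran}\,\Pi_{\delta,k}$,*
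$$\|\min(1,r|k|)^{1/2}u\|^2\le\varepsilon\|u\|^2+C\|(T_{\delta,k}-\lambda)u\|^2. \tag{4}$$
*If $\lambda$ is not an eigenvalue of $N(s)$, one can also ensure that*
$$\Big|\int(\chi^\delta-\lambda)\,\partial_s\hat a\,\nabla_kU\cdot\overline{\nabla_kU}-(\partial_s\ell)(\mu,s)\|u\|^2\Big|\le\varepsilon\|u\|^2+C\|(T_{\delta,k}-\lambda)u\|^2. \tag{5}$$

**Proof.** It suffices to show that the left hand sides tend to zero when $\|u_n\|=1$, $\delta_nk_n\to0$ and $(T_{\delta_n,k_n}-\lambda)u_n\to0$. Applying $\varphi(T_{\delta_n,k_n})$ with $\varphi(\lambda)=1$, we may assume that $\varrho\nabla_{k_n}u_n$ is bounded. By scaling, complex conjugation and extraction, either $k_n=1$ for all $n$, or $k_n=0$ for all $n$.

Suppose $k_n=1$. Then $\delta_n\to0$, and every weak limit of $u_n$ belongs to $\ker(T_{0,1}-\lambda)=\{0\}$. As $ru_n$ is bounded, Rellich's theorem gives $1_{r>\rho}u_n\to0$ for each $\rho>0$, and $U_n\to0$ in $L^2(\mathbb R^2)$. This proves (4), which is trivial for $k=0$.

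Still for $k_n=1$, split a test function $V$ with mean zero on $B_2$ as $\psi V+(1-\psi)V$. The $H^1$ norm of the first term and the energy of the second are controlled by $\|\nabla V\|$. The second term is supported where $\nabla U_n\to0$. Thus $U_n$ is also an approximate eigenfunction for $k=0$, and we only need to prove (5) in that case.

If $k_n=0$ and $\delta_n>0$, rescale to $\delta_n=1$. Weak limits vanish by the assumption on $N(s)$, so $u_n\to0$ in $L^2(B_1)$. We may therefore replace the coefficients by those for $\delta=0$.

Finally, let $\delta_n=k_n=0$. Differentiate the identity
$$((T^\flat(s)-\lambda)u,u)=\int(\chi^0-\lambda)\hat a\nabla_0 U\cdot\overline{\nabla_0 U}$$
in $s$, with $U$ fixed. This shows that the integral in (5) is $(\partial_sT^\flat u_n,u_n)+o(1)$. First order perturbation theory in each Mellin fibre gives $(\partial_sT^\flat\mathcal Eb,\mathcal Eb)=\int\partial_s\ell\,|b|^2d\xi$. Since $u_n=\mathcal Eb_n+o(1)$ with $b_n$ concentrating at $\xi=\pm\mu$, and $\ell$ is even in $\xi$, we obtain (5). ∎

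**Remark 3.1.** We shall transfer these estimates to the curved edge as follows. If $U$ is supported in $r\le2$, then $\|(T^\delta-\lambda)\nabla U\|$ is the norm of the functional $V\mapsto\int(\chi^\delta-\lambda)a\nabla U\cdot\nabla\overline V$. Up to fixed constants, it does not matter whether $V$ ranges over the energy space of $\mathbb R^3$ or of $\mathbb R^2\times E$: subtract its mean on the tube and cut it off. Replacing $a$ by $\hat a(y/\delta,s_0)$ changes this norm by at most $C\|(a-\hat a(\cdot/\delta,s_0))\nabla U\|$. After this replacement, (4) and (5) can be summed over the Fourier modes in $s$.

### 3.2 Comparison with the sharp particle

For $v\in L^2(\mathbb R^2\times E)^3$, set $Jv=(\iota^0)^{-1}(\psi v)$. With $\langle k\rangle=(1+k^2)^{1/2}$, define
$$\Lambda=\min(1,r\langle D_s\rangle)^{1/2}.$$

**Lemma 3.3.** *We have $\|(\Pi J-J\Pi^\flat)v\|+\|(T^0J-JT^\flat)v\|\le C\|\Lambda v\|$. If $v=\Pi^\flat v$, then*
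$$\|(T^\delta J-JT^\flat)v\|\le C\|\Lambda v\|+\|1_{r<\delta}v\| .\tag{6}$$

**Proof.** Split $v$ according to whether $r\langle D_s\rangle\le1/2$ or not. As the operators are bounded, it suffices to prove the first estimate with $\|v\|_*=\|r^{1/2}\langle D_s\rangle^{1/2}v\|$ on the right, for $v$ supported in $r\le1/2$.

In the tube, $\Pi$ is a classical pseudodifferential operator of order zero. Its principal symbol $\pi(y,s,k',k)$ is the orthogonal projector onto $a(y,s)^{1/2}(k',k)$. Away from the diagonal, the kernel of $\Pi$ is smooth and decays like $|x-x'|^{-3}$. Taylor's formula in $y$ therefore gives
$$\|\Pi Jv-J\pi(0,s,D_y,D_s)v\|\le C(\|rv\|+\|v\|_{H^{-1}}).$$
The symbol of $\Pi^\flat$ is $\pi(0,s,k',0)$. Its difference with $\pi(0,s,k',k)$ is $O(|k/k'|^{1/2})$, and so are all the $s$-derivatives of this difference. Expand it in a Fourier series in $s$, and use the planar Hardy inequality $\||D_y|^{-1/2}v\|\le C\|r^{1/2}v\|$. This proves the estimate for $\Pi$.

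Planar singular integrals with smooth homogeneous symbols are bounded in $L^2(r\,dy)$ [20]. By the same expansion, $\Pi^\flat$ is bounded for $\|\cdot\|_*$. The other two estimates now follow from
$$T^0J-JT^\flat=\Pi\chi^0(\Pi J-J\Pi^\flat)+(\Pi J-J\Pi^\flat)\chi^0\Pi^\flat,\qquad T^\delta-T^0=\Pi(\chi^\delta-\chi^0)\Pi.\qquad∎$$

**Lemma 3.4.** *Let $\lambda\in I$, $\|u_n\|=1$, $u_n\rightharpoonup0$ and $(T^0-\lambda)u_n\to0$. Then $v_n=J^*u_n$ satisfies*
$$u_n-Jv_n\to0,\qquad\Lambda v_n\to0,\qquad(T^\flat-\lambda)v_n\to0.$$

**Proof.** By Lemma 3.1, $u_n\to0$ outside any neighbourhood of $E$, which gives the first claim. We may assume that $u_n=\nabla U_n$, with $U_n\to0$ in $L^2_{\rm loc}$. For smooth $w(s)$, the commutator $[w\psi,\Pi]$ is compact. Hence $(T^0-\lambda)\nabla(w\psi U_n)\to0$.

Fix $\varepsilon>0$ and $s_0\in E$, and take the constant in (4) for these values. If $w$ is supported in a short enough arc about $s_0$, Remark 3.1 and the inequality $\Lambda^2\le\min(1,r|D_s|)+r$ yield
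$$\|\Lambda wv_n\|^2\le4\varepsilon\|wv_n\|^2+o(1).$$
Cover $E$ by finitely many such arcs, with $\sum w_j^2=1$. The function $k\mapsto\min(1,r\langle k\rangle)$ is $r$-Lipschitz, so $[\Lambda^2,w_j]=O(r)$. Consequently,
$$\|\Lambda v_n\|^2=\sum_j\|\Lambda w_jv_n\|^2+o(1)\le4\varepsilon+o(1).$$
Lemma 3.3 now gives $J(T^\flat-\lambda)v_n\to0$. The part of $(T^\flat-\lambda) v_n$ in $r>1$ tends to zero because $T^\flat$ is bounded in $L^2(r\,dy\,ds)$. ∎

### 3.3 Wave operators

Let $\mathcal H_{\rm c}$ be the continuous spectral subspace of $T^0$ associated with $I$.

**Proposition 3.1.** *The strong limits $W_\pm=\lim_{t\to\pm\infty}e^{itT^0}Je^{-itT^\flat}$ exist on $\mathcal H_\pm$. They are unitary from $\mathcal H_\pm$ onto $\mathcal H_{\rm c}$. In particular, $T^0$ is absolutely continuous on $\mathcal H_{\rm c}\neq\{0\}$.*

**Proof.** Let $b\in C_0^\infty(\Gamma_\pm)$ and $p_t=\mathcal E(e^{-it\ell}b)$. Integrating by parts in $\xi$, we find $c,c'>0$ such that, for $\pm t\ge1$ and $x\ge c'|t|$,
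$$\|1_{r>e^{-c|t|}}p_t\|=O(|t|^{-\infty}),\qquad\|1_{r<e^{-x}}p_t\|=O(x^{-\infty}),\qquad\|D_sp_t\|=O(|t|). \tag{7}$$
Thus $\|\Lambda p_t\|=O(|t|^{-\infty})$. By Lemma 3.3 and density, the limits exist. They are isometric and intertwine $T^\flat$ with $T^0$.

Fix $\lambda_0\in I$ and $\varphi\in C_0^\infty(I)$ equal to $1$ near $\lambda_0$. Write $\varphi(T^\flat)=P_++P_-$ according to $\mathcal H_+\oplus\mathcal H_-$. Acting on $rv$ in the variable $\ln r$, the operator $e^{-itT^\flat}P_\pm$ is the convolution with
$$\mathcal K_t(x,s)=\frac1{2\pi}\int e^{ix\xi-it\ell}\,\varphi(\ell)1_{\Gamma_\pm}\,e\otimes\overline e\;d\xi .$$
The $C^1(E)$ norm of $\mathcal K_t(x,\cdot)$ is $O(1+|t|)$. For $\pm t\ge0$ and $x\ge-c|t|$, with $c>0$ small, it is $O((1+|x|+|t|)^{-\infty})$. Let $\mathbf 1_R$ be the spectral projector $1_{\{r\langle D_s\rangle\le e^{-R}\}}$, with $R\geq1$. Since $C^1$ functions are multipliers of $H^{1/2}(E)$, we get, for $\pm t\geq0$,
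$$\|\Lambda e^{-itT^\flat}P_\pm\mathbf 1_R\|\le C\int\min(1,e^{(x-R)/2})\|\mathcal K_t(x,\cdot)\|_{C^1}\,dx\le C(R+|t|)^{-2}.$$
Integration in time gives
$$\|(W_\pm-J)P_\pm\mathbf 1_R\|\le C/R. \tag{8}$$

Suppose that the invariant subspace $\mathcal N=\mathcal H_{\rm c}\ominus\mathrm{Ran}\,W_+$ is nontrivial. Choose $\lambda_0\in I$ in the spectrum of $T^0|_{\mathcal N}$, and unit vectors $f_n\in\mathcal N$ with $(T^0-\lambda_0)f_n\to0$. Fix $R$ so that the right hand side of (8) is at most $1/4$.

Elements of $\mathcal H_-$ escape to $r=\infty$ as $t\to+\infty$. By Wiener's theorem, $e^{-itT^0}f_n$ tends weakly to zero along a sequence of times tending to $+\infty$. We can therefore choose $u_n=e^{-it_nT^0}f_n$ with $u_n\rightharpoonup0$ and $\mathbf 1_RP_-^*W_-^*u_n\to0$.

Lemma 3.4 gives $u_n=J(P_++P_-)\mathbf 1_Rv_n+o(1)$. So $u_n$ lies within $1/2+o(1)$ of $(W_+P_++W_-P_-)\mathbf 1_Rv_n$. But the scalar product of these two vectors tends to zero, which contradicts $\|u_n\|=1$. The argument for $W_-$ is symmetric. ∎

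## 4 Formal description of the reflected waves

This section is only a guide and is not used in the proofs. The formula
$$(T^\delta-z)^{-1}=i\int_0^\infty e^{itz}e^{-itT^\delta}dt$$
shows that the relevant times are $t\lesssim1/\eta$. A packet of tangential frequency $k$ travels at constant speed in $\ln r$, back and forth between $r\approx1/|k|$ and $r\approx\delta$. Its first echo arrives at a time of order $L$. When $\alpha$ is constant, this echo has bounded frequency and is visible unless $\eta L\to\infty$.

When $\alpha$ varies, the phase $e^{-it\ell(\xi,s)}$ produces the frequency $k\approx-t\,\partial_s\ell$. The echoes are then confined to $r\lesssim1/t$. This lasts as long as the packet does not reach a point where $\alpha'$ changes sign. The action $\mu(\lambda,s)\ln(1/\delta|k|)$ should be nearly conserved, so $s$ should move by only $O(1/L)$ each time $k$ doubles. Hence no echo should be visible while $\ln t=o(L)$.

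## 5 Main theorem

We first state two results whose proofs are postponed. Call $(\xi_0,s_0)\in\Gamma_+$ *regular* if $\alpha'(s_0)\ne0$ and $\ell(\xi_0,s_0)$ is not an eigenvalue of $N(s_0)$.

**Theorem 5.1.** *For each regular point, there are a neighbourhood $\mathcal O\subset\Gamma_+$ and constants $q\in(1;2]$, $c>0$ with the following property. Let $f=W_+\mathcal Eb$ with $b\in C_0^\infty(\mathcal O)$. For large $t_0$ and small $\delta$, set $t_j=q^jt_0$. There are fields $u_j$, defined for $j\geq0$ and $t_j\le c\delta^{-1/2}$, such that*
$$\lim_{t_0\to\infty}\limsup_{\delta\to0}\|u_0-e^{-it_0T^\delta}f\|=0, \tag{9}$$
$$\|u_{j+1}-e^{-i(t_{j+1}-t_j)T^\delta}u_j\|\le C\,(t_j^{-1/2}+L^{-1}), \tag{10}$$
$$|(e^{-i(t-t_j)T^\delta}u_j,g)|\le C_g\,t_j^{-2}\quad\text{for }t\in[t_{j-1};t_{j+1}],\ g\in C_0^\infty(\mathbb R^3\setminus E)^3. \tag{11}$$
*The constants do not depend on $j$, $t_0$ or $\delta$.*

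When $\alpha$ is constant, $\mu$ depends only on $\lambda$. We extend it by zero outside $I$.

**Theorem 5.2.** *Assume that $\alpha$ is constant. There is a unitary operator $\mathcal M$ on $\mathcal H_{\rm c}$, commuting with $T^0$, such that*
$$\lim_{\delta\to0}\delta^{2i\mu(T^\delta)}f=\mathcal Mf\qquad\text{for all }f\in\mathcal H_{\rm c}.$$

Thus the phases $2\mu(\lambda_j^\delta)\ln\delta$ of the eigenvalues of $T^\delta$, weighted by the spectral measure of $f$, have a limit distribution modulo $2\pi$. It is the spectral measure of $f$ for $\mathcal M$. This is the counterpart for edges of the oscillations found in [6].

**Theorem 5.3.** *Let $(\delta_n,\eta_n)\to(0,0)$ be a sequence of pairs of positive numbers.*

*i) For any edge, the sequence is stable if $\eta_n|\ln\delta_n|\to\infty$, and it is not stable if $\eta_n/\delta_n\to0$.*

*ii) If $\alpha$ is constant, it is stable if and only if $\eta_n|\ln\delta_n|\to\infty$.*

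*iii) If $\alpha'\ne0$ almost everywhere, it is stable as soon as $\ln\eta_n/\ln\delta_n\to0$.*

**Proof.** We omit the index $n$.

⋆ *Reduction.* By (2), the fields $f$ for which (3) holds for all $g$ form a closed subspace, and it suffices to test with $g\in C_0^\infty(\mathbb R^3\setminus E)^3$.

This subspace contains the eigenvectors of $T^0$. Indeed, if $T^0f=\lambda_0f$, then
$$(\lambda_0-z)F^\delta_{f,g}(z)=(f,g)-F^\delta_{(T^\delta-\lambda_0)f,\,g}(z),$$
and the last term tends to zero by (2). The subspace also contains $\varphi(T^0)f$ when $\varphi$ is continuous and vanishes near $\overline I$. To see this, replace $\varphi(T^0)f$ by $\varphi(T^\delta)f$ and use strong convergence. By Proposition 3.1, it remains to treat $f=W_+\mathcal Eb$, for $b$ in a total subset of $L^2(\Gamma_+)$.

⋆ *Proof of iii).* Each $N(s)$ has at most countably many eigenvalues. By Fubini's theorem, the union of the open sets $\mathcal O$ of Theorem 5.1 has full measure in $\Gamma_+$. So we may assume that $b\in C_0^\infty(\mathcal O)$.

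Fix $t_0$, and let $m$ be the first index with $t_m\ge\eta^{-2}$. Then $m=o(L)$ and, eventually, $t_{m}\le c\delta^{-1/2}$. Lemma A.1, with its cut-off function $\Theta$, and (10)–(11) give
$$F^\delta_{f,g}(z)=i\int_0^\infty e^{itz}\Theta(t/t_0)(e^{-itT^\delta}f,g)\,dt+R_1+R_2, \tag{12}$$
where $|R_2|\le C/t_0$ and
$$\|R_1\|_{\rm w}\le C\big(\|u_0-e^{-it_0T^\delta}f\|+t_0^{-1/2}+m/L\big)+o(1).$$

Let $n\to\infty$. The first term in (12) converges to the boundary value of the Cauchy transform of $\nu*\vartheta_{t_0}$. Here $\nu$ is the spectral measure of $(f,g)$ for $T^0$, and $\vartheta_{t_0}$ is the approximate identity with Fourier transform $\Theta(\cdot/t_0)$.

Now let $t_0\to\infty$. Since $\nu$ is absolutely continuous, $\nu*\vartheta_{t_0}\to\nu$ in $L^1$. With (2) and (9), this proves (3).

⋆ *Proof of i).* Suppose that $\eta L\to\infty$, and let $b\in C_0^\infty(\Gamma_+)$. By (6) and (7),
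$$\|(T^\delta J-JT^\flat)p_t\|\le Ct^{-3}\qquad\text{for }1\le t\le L/c'.$$
Take $q=2$ and $u_j=Jp_{t_j}$, and let $m$ be the last index with $t_{m+1}\le L/c'$. Then (9) and (11) hold, and (10) holds with right hand side $Ct_j^{-2}$. As $\eta t_m\to\infty$, the preceding argument applies.

For the second assertion, we count the eigenvalues of $T^\delta$ in a compact interval $I'\subset I$. Cover the two sides of the interface in $\{|x|<R\}$ by cells of diameter at most $\varepsilon\varrho$, with bounded overlap and uniform Lipschitz character. Since $\int_{|x|<R}\varrho^{-3}\le C_R/\delta$, one needs at most $C_{R,\varepsilon}/\delta$ cells.

Let $u\in\mathrm{Ran}\,1_{I'}(T^\delta)$ have mean zero on each cell. Lemma 3.1 and the Poincaré inequality give $\|u\|\le C(\varepsilon+R^{-3/2})\|u\|$, so $u=0$ for suitable $\varepsilon$ and $R$. Hence there are $O(1/\delta)$ eigenvalues in $I'$.

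If $\eta/\delta\to0$, the $\sqrt{\eta\delta}$-neighbourhood of these eigenvalues has measure $o(1)$. On its complement in any compact subset of the interior of $I'$, the integral of $\Im m\,F^\delta_{f,f}(\cdot+i\eta)$ is $o(1)$. So this function tends to zero in measure on $I$. This contradicts (3) for $0\ne f\in\mathcal H_{\rm c}$.

⋆ *Proof of ii).* Suppose that the sequence is stable and that $\eta L\to y<\infty$ along a subsequence. Let $f\in\mathcal H_{\rm c}$ have spectral support inside a compact interval $I'\subset I$. The nonnegative functions $\rho_n=\pi^{-1}\Im m\,F^\delta_{f,f}(\cdot+i\eta)$ have integral $\|f\|^2$. So does their limit in measure on $I$. By Scheffé's lemma, they converge in $L^1(\mathbb R)$.

Take a real $\omega\in C_0^\infty(\mathbb R)$ equal to $\mu$ near $I'$. Since $\mu'\ne0$, the Riemann–Lebesgue lemma gives $\int\delta^{2i\omega}\rho_n\to0$. On the other hand, uniformly in $\lambda$,
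$$\int\delta^{2i\omega(\lambda+\eta x)}\frac{dx}{\pi(1+x^2)}=\delta^{2i\omega(\lambda)}e^{-2y|\omega'(\lambda)|}+o(1).$$
By Theorem 5.2, $\int\delta^{2i\omega}\rho_n\to(e^{-2y|\omega'(T^0)|}\mathcal Mf,f)$. The quadratic form of an invertible operator would thus vanish on the nontrivial reducing subspace $1_{I'}(T^0)\mathcal H_{\rm c}$, which is impossible. ∎

**Remark 5.1.** For a connected edge with analytic angle, exactly one of the assumptions in ii) and iii) holds. Item iii) can also be stated as follows. Given $f,g$ and $\varepsilon>0$, there are $\gamma,\eta_0>0$ such that, whenever $\delta^\gamma\le\eta\le\eta_0$, the error in (3) is at most $\varepsilon$ outside a set of measure $\varepsilon$. By i), one cannot take $\gamma>1$ in general. We do not know whether $\gamma$ can be chosen independently of $\varepsilon$. Nor do we treat contrasts that are critical on only part of the edge.

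**Remark 5.2.** The theorem also describes lossless particles. Let $X$ be a standard Cauchy random variable. Poisson's formula applied to $e^{i\tau F^\delta_{f,f}}$, $\tau>0$, shows that the real variable $F^\delta_{f,f}(\lambda+\eta X)$ has a Cauchy law. Its centre and width are the real and imaginary parts of $F^\delta_{f,f}(\lambda+i\eta)$. This identity is classical, see [1]. In case iii), a random detuning of size $\eta=\delta^{o(1)}$ therefore reveals the limiting absorption response, including the power absorbed by the sharp edge.

## 6 Asymptotic analysis for a varying angle

We now prove Theorem 5.1. We write $T=T^\delta$, $\chi=\chi^\delta$, $\Pi^\perp=\mathrm{Id}-\Pi$, and identify fields in the tube by means of $\iota^\delta$. All estimates are uniform in $\delta$.

### 6.1 The tangential frequency

Let $X$ be a smooth vector field, compactly supported in $B_5\times E$ and tangent to the interface, with flow $S_\tau$. The self-adjoint operator $A_X=-i(X+\frac12\mathrm{div}X)$ acts componentwise and is zero outside the tube. Its unitary group commutes with $\chi$. It maps $\mathrm{Ran}\,\Pi$ onto $M_\tau\mathrm{Ran}\,\Pi$, where
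$$M_\tau=(\det DS_\tau)^{1/2}(a^{1/2}\circ S_\tau)(DS_\tau)^{-T}a^{-1/2}.$$
The derivative of this matrix at $\tau=0$ is
$$B_X=(Xa^{1/2})a^{-1/2}+a^{1/2}\big(\tfrac12\mathrm{div}X-DX^T\big)a^{-1/2}. \tag{13}$$
We have $e^{i\tau A_X}\Pi e^{-i\tau A_X}=M_\tau\Pi(\Pi M_\tau^*M_\tau\Pi)^{-1}\Pi M_\tau^*$, the inverse being taken on gradients. Differentiation gives $i[A_X,\Pi]=\Pi^\perp B_X\Pi+\Pi B_X^*\Pi^\perp$. Hence, for a gradient $u$,
$$i[A_X,T]u=\Pi^\perp B_XTu+\Pi B_X^*\Pi^\perp\chi u+\Pi\chi\Pi^\perp B_Xu. \tag{14}$$

We denote by $A$ and $B$ the objects associated with $X=\psi(r/2)\partial_s$. Thus $A=D_s$ in $r\le2$, and $A$ commutes with functions of $r$. For $u=a^{1/2}\nabla U$ supported in $r\le2$, formula (14) gives
$$(i[A,T]u,u)=\int(\chi-\lambda)\,\partial_sa\,\nabla U\cdot\nabla\overline U-2\Re e\,((T-\lambda)u,Bu). \tag{15}$$

Call an operator *smooth* if it is uniformly bounded together with each of its iterated commutators with $A$. For this field $X$, the $\tau$-derivatives of $M_\tau$ involve only $s$-derivatives of $a$. Therefore $\Pi$, $T$, $B$, $\varphi(T)$ for smooth $\varphi$, and multiplication by $w\in C_0^\infty(\mathbb R^3)$ are all smooth.

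Let $K\ge1$ be a parameter and $S$ a compact interval. A bounded family of fields $v$ has *frequency in $KS$* if
$$\|1_{\mathbb R\setminus S'}(A/K)v\|=O(K^{-\infty})$$
for each neighbourhood $S'$ of $S$. It has *frequency of order $K$* if this holds for some $S\subset(0;\infty)$.

By the usual commutator expansion, smooth operators preserve these properties, and their commutators with $G(A/K)$ are $O(1/K)$ for $G\in C_0^\infty$. By Lemma A.2, there is $c_1>0$ such that
$$v\text{ has frequency in }K[\tfrac12;2],\quad|t|\le c_1K\quad\Longrightarrow\quad e^{-itT}v\text{ has frequency in }K[\tfrac14;3]. \tag{16}$$

**Lemma 6.1.** *Let $w\in C_0^\infty(\mathbb R^3)$ and $\varphi\in C_0^\infty(I)$. If $v$ has frequency of order $K$, then $[w,\Pi]v$, $[w,T]v$, $[w,\varphi(T)]v$ and $\varrho\,\varphi(T)v$ are $O(1/K)$.*

**Proof.** For a suitable $G\in C_0^\infty$, we have $v=K^{-1}AG(A/K)v+O(K^{-\infty})$. In Cartesian variables, $A$ is a first order operator with bounded coefficients. By duality, it is bounded from $L^2$ to $H^{-1}$, so $\|v\|_{H^{-1}}=O(1/K)$. Since $[w,\Pi]$ maps $H^{-1}$ to $L^2$, the first two bounds follow.

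For the third, write $\varphi(T)$ as a Fourier integral. Use Duhamel's formula and Lemma A.2 for times up to a small multiple of $K$, and the decay of $\hat\varphi$ beyond.

Finally, $\varrho\varphi(T)v=K^{-1}G(A/K)\varrho A\varphi(T)v+O(K^{-\infty})$. The operator $\varrho A\varphi(T)$ is bounded by Lemma 3.1, because $A$ is tangent to the interface. ∎

### 6.2 Positive commutator estimate

Fix a regular point $(\xi_0,s_0)$, and set $\lambda_0=\ell(\xi_0,s_0)$ and $d(x)=\min(1,|x-s_0|)$. We orient $E$ so that
$$c_0=-\partial_s\ell(\xi_0,s_0)>0.$$

**Proposition 6.1.** *There is $C_*$ such that, for $\delta\le1/C_*$ and all $u$,*
$$\big|(i[T,A]u,u)-c_0\|u\|^2\big|\le\frac{c_0}{10}\|u\|^2+C_*\big(\|(T-\lambda_0)u\|^2+\|d\,u\|^2+\|1_{|A|>\delta^{-1/2}}u\|^2\big).$$

**Proof.** Otherwise, there are $\delta_n\to0$ and unit vectors $u_n$ violating the inequality with $C_*=n$. As $[T,A]$ is bounded, the last three norms tend to zero. In particular, $u_n$ concentrates at $s_0$ and $u_n\rightharpoonup0$. Up to $o(1)$, we may first replace $u_n$ by $\Pi u_n$ and then multiply its potential by $\psi$.

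By (1) and concentration, replacing $a$ and $\partial_sa$ by their frozen values at $s_0$ has an effect $o(1)$ on the norm, on the residual and on the integral in (15). The Fourier modes with $|k|>\delta_n^{-1/2}$ carry energy $o(1)$. Summing (5) over the other modes, as in Remark 3.1, gives $(i[A,T]u_n,u_n)\to-c_0$. This is a contradiction. ∎

### 6.3 Motion along the edge

Over a time of order $K$, Lemma 6.1 only bounds the displacement along the edge by a constant. The next result gains the factor $1/L$ predicted in Section 4. We use a deformation which is almost conformal outside the rounded zone, and switch off its radial part slowly in $\ln r$.

**Proposition 6.2.** *Let $w\in C_0^\infty(\mathbb R^3)$ be real, $\varphi\in C_0^\infty(I)$ and $K\le\delta^{-1/2}$. If $v$ has frequency in $K[\frac12;2]$, then*
$$\|[w,e^{-itT}]\varphi(T)v\|\le C\,(K^{-1}+L^{-1})\qquad\text{for }|t|\le c_1K .$$

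**Proof.** Write $\epsilon=K^{-1}+L^{-1}$. The function $w-w|_E(s)\psi(r)$ is $O(\varrho)$. By (16) and Lemma 6.1, we may assume that $w=w|_E(s)\psi(r)$. Set $w'=\partial_sw$. Both $w$ and $w'$ are smooth functions on $\mathbb R^3$ independent of $\delta$.

Choose a smooth $0\le\vartheta(r)\le1$, equal to $0$ for $r\le\delta$ and to $1$ for $r\ge\delta^{3/4}$, with $|r\vartheta'|\le C/L$. The field
$$X=w\,\partial_s+\vartheta w'\,y\cdot\nabla_y$$
is tangent to the interface. We have
$$A_X=wA-\tfrac i2w'+Z,\qquad Z=-i\big(\vartheta w'\,y\cdot\nabla_y+\tfrac12\mathrm{div}_y(\vartheta w'y)\big).$$
Moreover, $DX=\mathrm{diag}(\vartheta w',\vartheta w',w')+O(L^{-1}+r)$. Since $a$ is independent of $\delta$ in $r\ge\delta$, we also have $Xa^{1/2}=w\partial_sa^{1/2}+O(r)$. Using (1) in (13), we obtain
$$B_X=wB+\tfrac12w'\,\mathrm{Id}+\mathcal B,\qquad\mathcal B=(\vartheta-1)w'\,\mathrm{diag}(0,0,1)+O(L^{-1}+\varrho). \tag{17}$$

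⋆ *Estimate of $\mathcal B$.* Let $\tilde u=\tilde\varphi(T)G(A/K)v'$, where $\tilde\varphi\in C_0^\infty(I)$, $G\in C_0^\infty(0;\infty)$ and $v'$ is bounded. Then $\|A\tilde u\|\le CK$ and $\|\varrho\tilde u\|\le C/K$. Write $\tilde u=a^{1/2}\nabla U$. For each Fourier mode $k\ne0$ and $\rho\le1$, the Hölder and Gagliardo–Nirenberg inequalities give
$$\|kU_k\|^2_{L^2(B_\rho)}\le C\rho k^2\|U_k\|_{L^2(B_2)}\|U_k\|_{H^1(B_2)}\le C\rho|k|\,\|\nabla_kU_k\|^2_{L^2(B_2)} .$$
Summing over $k$ with $\rho=\delta^{3/4}$, we find
$$\|1_{r<\rho}\,\partial_sU\|^2\le C\rho\,\|\tilde u\|\,(\|A\tilde u\|+\|\tilde u\|)\le C\delta^{1/4}.$$
The third component of $\tilde u$ is $O(|\partial_sU|+\varrho|\tilde u|)$. Hence $\mathcal B\tilde u$ and $\mathcal B^*\tilde u$ are $O(\epsilon)$. The same holds for $T\tilde u$, which has the same form, and therefore for $\Pi^\perp\chi\tilde u=\chi\tilde u-T\tilde u$.

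⋆ *A commutator identity.* Insert (17) in (14). By Lemma 6.1, $w$ and $w'$ can be moved to the left of all projectors with an error $O(1/K)$. The three terms containing $w'/2$ then vanish, because $\Pi^\perp\Pi=0$. Thus
$$[A_X,T]\tilde u=w[A,T]\tilde u+O(\epsilon).$$
Comparing with the expression of $A_X$, we get
$$[w,T]A\tilde u=-[Z,T]\tilde u+O(\epsilon). \tag{18}$$

⋆ *Integration in time.* Let $u(t)=e^{-itT}\varphi(T)v$. Take $\tilde\varphi=1$ on the support of $\varphi$, $G(x)=1/x$ near $[\frac14;3]$, and $v'=u(t)$. By (16), $A\tilde u-Ku(t)$ is bounded and has frequency of order $K$. So its image under $[w,T]$ is $O(1/K)$.

The operator $Z\tilde\varphi(T)$ is bounded by Lemma 3.1. Put $Y=Z\tilde\varphi(T)G(A/K)$. Since $[G(A/K),T]=O(1/K)$, identity (18) becomes
$$[w+Y/K,\,T]\,u(t)=O(\epsilon/K).$$
The derivative of $e^{itT}(w+Y/K)u(t)$ is therefore $O(\epsilon/K)$. We integrate it over a time at most $c_1K$ and use $\|Y/K\|\le C/K$. ∎

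### 6.4 Proof of Theorem 5.1

Choose $q\in(1;2]$ with $q-1\le c_0c_1$. Put $\nu=(q-1)/10$ and $K_j=c_0t_j$. We consider indices with $4K_j\le\delta^{-1/2}$. Fix $\rho>0$ with $4C_*\rho^2\le c_0/10$, and choose cut-offs with values in $[0;1]$ as follows:

- $w_0,w_1,w_2\in C_0^\infty(\{|x-s_0|<\rho\})$ equal $1$ near $s_0$, and each equals $1$ on the support of the preceding one;
- $\varphi_0,\varphi_1\in C_0^\infty(I\cap(\lambda_0-\rho;\lambda_0+\rho))$ equal $1$ near $\lambda_0$, and $\varphi_1=1$ on the support of $\varphi_0$;
- $\beta\in C_0^\infty(\frac12;2)$ equals $1$ on $[\frac12+\frac\nu q;2-\frac\nu q]$.

Let $\mathcal O$ be a neighbourhood of $(\xi_0,s_0)$ on which $w_0(s)=\varphi_0(\ell)=\beta(-\partial_s\ell/c_0)=1$. With $\mathcal P_j=\varphi_1(T)w_1\beta(A/K_j)$, define
$$v_0=\mathcal P_0e^{-it_0T}f,\qquad v_{j+1}=\mathcal P_{j+1}e^{-i(t_{j+1}-t_j)T}v_j,\qquad u_j=\varphi_0(T)w_0v_j .$$
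The $\mathcal P_j$ are contractions. Thus $v_j$ and $u_j$ are bounded by $\|f\|$ and have frequency in $K_j[\frac12;2]$, uniformly in $j$.

⋆ *Proof of (11).* This follows from (16), because $A^2g$ is bounded.

⋆ *Proof of (9).* For fixed $t_0$, all the operators defining $u_0$ converge strongly to their versions for $\delta=0$. For $\beta(A/K_0)$, this holds because $A$ commutes with $1_{r>\delta}$ and coincides in that region with its version for $\delta=0$.

For $\delta=0$, we have $e^{-itT^0}f=Jp_t+o(1)$ as $t\to+\infty$. For each fixed $\tau$, translation in $s$ gives
$$e^{i\tau A/t}Jp_t=J\mathcal E\big(e^{-i\tau\partial_s\ell}e^{-it\ell}b\big)+o(1).$$
By Fourier inversion, $\beta(A/(c_0t))Jp_t=Jp_t+o(1)$. By (7) and the choice of $\mathcal O$, the other cut-offs also leave $e^{-itT^0}f$ unchanged up to $o(1)$.

⋆ *Proof of (10).* Write $K=K_j$, $\epsilon=K^{-1}+L^{-1}$ and $v(t)=e^{-itT}v_j$, for $0\le t\le t_*=t_{j+1}-t_j$. Lemma 6.1 and Proposition 6.2 give $(1-w_2)v(t)=O(\epsilon)$.

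Choose a smooth $H$, equal to $1$ on $(-\infty;\frac12-2\nu]$ and to $0$ on $[\frac12-\nu;\infty)$, such that $H'=-h^2$ with $h\in C_0^\infty$ real. Let $H_t$ and $h_t$ be these functions evaluated at $(A-\frac45c_0t)/K$. The commutator expansion yields
$$\frac d{dt}(H_tv,v)=-K^{-1}\big((i[T,A]-\tfrac45c_0)h_tv,h_tv\big)+O(K^{-2}). \tag{19}$$
We have $1_{|A|>\delta^{-1/2}}h_t=0$. Since $h_t$ commutes with $w_2$ and with smooth functions of $T$ up to $O(1/K)$,
$$\|(T-\lambda_0)h_tv\|\le\rho\|h_tv\|+C/K,\qquad\|d\,h_tv\|\le\rho\|h_tv\|+C\epsilon .$$
By Proposition 6.1 and the choice of $\rho$, the right hand side of (19) is at most $C(\epsilon^2/K+K^{-2})$. As $(H_0v_j,v_j)=O(K^{-\infty})$, we obtain
$$(H_{t_*}v(t_*),v(t_*))\le C(\epsilon^2+K^{-1}).$$
Since $c_0t_*=10\nu K$, this controls the part of $v(t_*)$ where
$$A\le(\tfrac12+6\nu)K=(\tfrac12+\tfrac\nu q)K_{j+1}.$$

Repeat the argument with the speed $\frac65c_0$ and a function increasing from $0$ to $1$ on $[2+\nu;2+2\nu]$. This controls the part where $A\ge(2+14\nu)K=(2-\frac{6\nu}q)K_{j+1}$. Hence
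$$\beta(A/K_{j+1})v(t_*)=v(t_*)+O(K^{-1/2}+L^{-1}).$$
Finally, Lemma 6.1 and then Proposition 6.2 give
$$u_{j+1}=\varphi_0(T)w_0v(t_*)+O(K^{-1/2}+L^{-1})=e^{-it_*T}u_j+O(K^{-1/2}+L^{-1}).\qquad∎$$

## 7 Asymptotic analysis for a constant angle

We prove Theorem 5.2 by following a wave during one round trip.

### 7.1 Near field reflection

For fixed $s$, the proof of Proposition 3.1 applies to the pair $N(s)$, $T^\flat(s)$, with $J=\mathrm{Id}$, $\mathbf 1_R=1_{r>e^R}$ and time reversed. Its three ingredients become the following.

- Lemma 3.3 is replaced by $\|(N-T^\flat)v\|\le\|1_{r<1}v\|$ for $v=\Pi^\flat v$.
- For $\mp t\ge0$, the kernel $\mathcal K_t$ decays rapidly in $|x|+|t|$ on $x\le0$. Hence $\|1_{r<1}e^{-itT^\flat}P_\pm\mathbf 1_R\|\le C(R+|t|)^{-2}$.
- By Lemma 3.1, weakly null approximate eigenvectors of $N(s)$ tend to zero on bounded sets. This replaces Lemma 3.4.

Thus the limits $W_\pm^N=\lim_{t\to\mp\infty}e^{itN}e^{-itT^\flat}$ are isometries on $\mathcal H_\pm$ with the same range. The reflection operator $\mathcal R=(W_-^N)^*W_+^N$ is unitary from $\mathcal H_+$ onto $\mathcal H_-$ and commutes with $T^\flat$.

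Introduce the unitary dilations $(\mathcal D_tv)(y,s)=e^tv(e^ty,s)$, so that $\mathcal D_t\mathcal Eb=\mathcal E(e^{it\xi}b)$. From (8), its near field analogue and density, we deduce
$$(W_\pm-J)\mathcal D_Rp\to0,\qquad(W^N_\pm-\mathrm{Id})\mathcal D_{-R}p\to0\qquad(p\in\mathcal H_\pm,\ R\to\infty). \tag{20}$$

As $\delta\to0$, we have $\Lambda\mathcal D_L\to0$ strongly. Also, $\mathcal D_L$ commutes with $\Pi^\flat$, and $\chi^\delta J\mathcal D_L=J\mathcal D_L1_{\Xi(s)}$. By Lemma 3.3 and polynomial approximation, for every continuous function $\phi$,
$$\phi(T^\delta)J\mathcal D_L-J\mathcal D_L\,\phi(N)\to0\quad\text{strongly}. \tag{21}$$

### 7.2 Proof of Theorem 5.2

Fix a compact interval $I'\subset I$, and consider only vectors with spectral support in $I'$. Take a real $\omega\in C_0^\infty(\mathbb R)$ which, near $I'$, equals $-\mu$ if $I=I_+$ and $\mu$ if $I=I_-$. Then $e^{-it\omega(T^\flat)}=\mathcal D_{\pm t}$ on these vectors in $\mathcal H_\pm$.

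Set $\mathcal U(t)=e^{-it\omega(T^\delta)}$. We write $\approx$ when $\lim_{R\to\infty}\limsup_{\delta\to0}$ of the norm of the difference is zero.

For $p=\mathcal Eb$ with $b\in C_0^\infty(\Gamma_\pm)$, estimate (6) gives
$$\|(T^\delta J-JT^\flat)\mathcal D_tp\|\le C\big(t^{-2}+(L-t)^{-2}\big),\qquad1\le t\le L-1 .$$
If $b$ is replaced by $e^{i\tau\ell}b$, the constant grows at most polynomially in $\tau$. By Fourier inversion and Duhamel's formula, the same bound holds for $\omega(T^\delta)J-J\omega(T^\flat)$. Integrating over $[R;L-R]$ and using density, we obtain, for $p_\pm\in\mathcal H_\pm$,
$$\mathcal U(L-2R)J\mathcal D_Rp_+\approx J\mathcal D_{L-R}p_+,\qquad\mathcal U(L-2R)J\mathcal D_{L-R}p_-\approx J\mathcal D_Rp_- . \tag{22}$$

Let $p\in\mathcal H_+$. The intertwining relations give
$$e^{-2iR\omega(N)}W_+^N\mathcal D_{-R}p=W_+^N\mathcal D_Rp=W_-^N\mathcal D_{-R}\mathcal Rp.$$
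Combining this with (20)–(22) and the strong convergence of $T^\delta$, we find successively
$$\begin{aligned}
\mathcal U(R)W_+p&\approx J\mathcal D_Rp,&\qquad\mathcal U(L-R)W_+p&\approx J\mathcal D_{L-R}p,\\
\mathcal U(L+R)W_+p&\approx J\mathcal D_{L-R}\mathcal Rp,&\mathcal U(2L-R)W_+p&\approx J\mathcal D_R\mathcal Rp,
\end{aligned}$$
and finally $\mathcal U(2L)W_+p\approx W_-\mathcal Rp$. The last relation does not involve $R$. Therefore
$$\delta^{2i\omega(T^\delta)}f\to W_-\mathcal RW_+^*f,\qquad f=W_+p.$$

The spectral measure of $f$ for $T^\delta$ concentrates on $I'$, so $\omega$ may be replaced by $-\mu$ or $\mu$, as appropriate. By density, the convergence extends to $\mathcal H_{\rm c}$. The limit is unitary on this space, so the inverses converge there too. We take $\mathcal M=W_-\mathcal RW_+^*$ if $I=I_-$, and its inverse if $I=I_+$. ∎

## Appendix

The first lemma turns estimates on a geometric sequence of times into an estimate of the resolvent. The errors are added as measures, so that the quasi-norm $\|\cdot\|_{\rm w}$ is used only once.

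**Lemma A.1.** *Let $q>1$ and $t_j=q^jt_0$. Let $\Theta\in C_0^\infty(-q;q)$ be even, with $0\le\Theta\le1$ and $\Theta=1$ on $[-1;1]$. Let $T$ be self-adjoint, and let $f,g,u_0,\dots,u_m$ be vectors. Then, for $z=\lambda+i\eta$ with $\eta>0$,*
$$((T-z)^{-1}f,g)=i\int_0^\infty e^{itz}\Theta(t/t_0)(e^{-itT}f,g)\,dt+R_1(\lambda)+R_2(\lambda),$$
*where*
$$\|R_1\|_{\rm w}\le C\|g\|\Big(\|u_0-e^{-it_0T}f\|+\sum_{j<m}\|u_{j+1}-e^{-i(t_{j+1}-t_j)T}u_j\|+\varepsilon(\eta t_m)\|f\|\Big),$$
$$|R_2|\le\sum_{j=1}^m\int_{t_{j-1}}^{t_{j+1}}|(e^{-i(t-t_j)T}u_j,g)|\,dt .$$
*The constant $C$ and the function $\varepsilon$ depend only on $\Theta$, and $\varepsilon(x)\to0$ as $x\to\infty$.*

**Proof.** Put $\Theta_j=\Theta(\cdot/t_j)$, $f_j=e^{it_jT}u_j$, $f_{-1}=f$ and $c_v(t)=(e^{-itT}v,g)$. Summation by parts gives
$$c_f=\Theta_0c_f+\sum_{j=1}^m(\Theta_j-\Theta_{j-1})c_{f_j}-\sum_{j=0}^m(\Theta_m-\Theta_{\max(j-1,0)})c_{f_j-f_{j-1}}+(1-\Theta_m)c_f .$$
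Multiply by $ie^{itz}$ and integrate over $t>0$. The first sum gives $R_2$.

The function $c_v$ is the Fourier transform of a measure of mass at most $\|v\|\|g\|$. The functions $\Theta_j$ and $e^{-\eta|t|}$ are Fourier transforms of measures of uniformly bounded mass. For $(1-\Theta_m)e^{-\eta|t|}$, the mass is at most a constant times $\varepsilon(\eta t_m)$, where $\varepsilon(x)=\|(1-\Theta)e^{-x|\cdot|}\|_{H^1(\mathbb R)}$.

The last two terms of the identity thus give the boundary value of the Cauchy transform of a single measure. Its mass satisfies the bound announced for $R_1$, and we conclude with (2). ∎

The next lemma is a version of the Combes–Thomas estimate [7].

**Lemma A.2.** *In the setting of §6.1, there is $C_1$ with the following property. If $v$ has frequency in $KS$ and $|t|\le cK$, then $e^{-itT}v$ has frequency in $K(S+[-C_1c;C_1c])$.*

**Proof.** Let $\vartheta$ be a real Schwartz function whose Fourier transform is compactly supported and equal to $1$ near $0$. Set
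$$T_1=\int\sqrt K\,\vartheta(\sqrt K\tau)\,e^{i\tau A}Te^{-i\tau A}d\tau .$$
Taylor's formula gives $\|T-T_1\|=O(K^{-\infty})$, so we may replace $T$ by the self-adjoint operator $T_1$. The map $\tau\mapsto e^{i\tau A}T_1e^{-i\tau A}$ is entire. Its derivative is bounded in the strip $|\Im m\,\tau|\le K^{-1/2}$ by a constant $C_1$ independent of $K$ and $\delta$. By Gronwall's lemma,
$$\|e^{\pm A/\sqrt K}e^{-itT_1}e^{\mp A/\sqrt K}\|\le e^{C_1|t|/\sqrt K}.$$
So $e^{-itT_1}$ has norm at most $e^{-\varepsilon\sqrt K}$ between two spectral half-lines of $A$ separated by $(C_1c+\varepsilon)K$. ∎

**Proof of Lemma 3.1.** We use a reflection across the interface, as in [2, 17]. Write $\varphi(t)=(2t-1)\,t(1-t)\varphi_1(t)$, and set
$$\nabla V=T(1-T)\varphi_1(T)f,\qquad\nabla U=(2T-1)\nabla V=\varphi(T)f .$$
On gradients, $T$ produces potentials harmonic outside $\Omega_-^\delta$, and $1-T$ produces potentials harmonic inside. Hence $U$ and $V$ are harmonic on both sides. Moreover, $\Delta U=\mathrm{div}((2\chi^\delta-1)\nabla V)$. Up to sign, the jump of $\partial_nU$ is therefore the sum $\partial_nV_++\partial_nV_-$ of the two one-sided normal derivatives of $V$.

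Take a ball of radius $c\varrho(x_0)$ centred at a point $x_0$ of the interface, and rescale it to unit size. For small $c$, the interface in this ball is a smooth graph with uniform bounds. In normal coordinates $(x',n)$, set
$$V^{\rm o}(x',n)=V(x',n)-V(x',-n),\qquad n>0.$$
The leading coefficients of the Laplacian and of its reflection differ by $O(n)$. Interior estimates control $n\nabla^2V$ by $\nabla V$ in $L^2$. Thus $V^{\rm o}$ vanishes on the interface and its Laplacian is in $L^2$.

It follows that $V^{\rm o}\in H^2$ locally, so that $\partial_nV_++\partial_nV_-\in H^{1/2}$ locally. Regularity for the transmission problem then shows that $U$ is $H^2$ on each side. Scaling back, we obtain
$$\|\varrho\nabla^2U\|_{L^2(B')}\le C\big(\|\nabla U\|_{L^2(B)}+\|\nabla V\|_{L^2(B)}\big),$$
where $B$ is the ball, $B'$ is a smaller concentric ball, and derivatives are taken on each side. Balls avoiding the interface satisfy the same inequality by interior regularity. We sum over a covering with bounded overlap.

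For $T_{\delta,k}$, we apply the same local inequality to $U(y)e^{iks}$ and $V(y)e^{iks}$ along the straight edge. Since their moduli do not depend on $s$, it reduces to the desired inequality on discs.

Finally, $\varphi(T^\delta)f$ is the image under $\Pi$ of a field supported in $\overline{\Omega^\delta_-}$, of norm at most $C\|f\|$. It is therefore $O(|x|^{-3}\|f\|)$ at infinity. ∎
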